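\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools,float}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{heur}[thm]{Heuristic}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability for the lemniscate inequality]
{Sharp stability in the Erd\H{o}s--Herzog--Piranian lemniscate inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
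\begin{abstract}
Zhang recently proved the conjecture of Erd\H{o}s, Herzog, and Piranian
that no monic polynomial \(p\) of degree \(n\) has a longer lemniscate
\(\{|p|=1\}\) than \(z^n-1\). We determine the difference of the two
lengths up to absolute constants. For all \(n\ge2\) and all \(p\), it is
comparable to the smaller of \(n\) and
\(\min_{|p(z)|=1}\sum_{p'(\zeta)=0}\log(1+|z-\zeta|)\).
For connected lemniscates this confirms a heuristic of Tao. In that case
we also show that the difference is at least
\((c_*-o(1))\min_{z\in\C}\sum_{p'(\zeta)=0}|z-\zeta|\) as \(n\to\infty\),
where \(c_*=B(3/4,1/2)^2/(2\pi)=0.913\ldots\) is best possible.
The main tool is a comparison of the length with an area integral that
is exact for \(z^n-1\).
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Stability of the lemniscate inequality}
For a monic polynomial \(p\) of degree \(n\ge2\) and \(R>0\), put
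\(E_R(p)=\{z\in\C:|p(z)|<R\}\). We study the arclength of the lemniscate
\(\partial E_1(p)\) through the \emph{deficit}
\[
\D(p):=\ell\bigl(\partial E_1(p_0)\bigr)-\ell\bigl(\partial E_1(p)\bigr),
\qquad p_0(z):=z^n-1 .
\]
Erd\H{o}s, Herzog, and Piranian~\cite[Problem~12]{EHP58} conjectured that
\(\D(p)\ge0\). This was proved by Eremenko and Hayman~\cite{EH99} for
\(n=2\), by Tao~\cite{Tao25} for large \(n\), and by Zhang~\cite{Zha26},
with computer assistance, for all \(n\). The deficit vanishes only for
the polynomials \((z-z_0)^n-e^{i\theta}\).

How large is the deficit of every other polynomial? Let
\(\zeta_1,\ldots,\zeta_{n-1}\) be the zeros of \(p'\), listed with
multiplicity. Following Tao, call \(p\) \emph{normalized} if its
coefficient of \(z^{n-1}\) is zero and \(p(0)\le0\). A translation and a
rotation bring any \(p\) to this form. For normalized \(p\), Tao introduced
\[
\|p\|:=\sum_{j=1}^{n-1}|\zeta_j|+n|1+p(0)|^{1/n}
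\]
and proposed the following answer.

\begin{heur}[{\cite[Heuristic~1.1]{Tao25}}]\label{heur}
For normalized \(p\), the deficit \(\D(p)\) behaves like a positive
constant multiple of \(\|p\|\).
\end{heur}

Several earlier estimates point in this direction; see
Table~\ref{tab:progress}. Fryntov and Nazarov~\cite{FN09} obtained a
linear lower bound near \(p_0\), in which both the constant and the
neighborhood depend on \(n\). Tao's proof gains a multiple of \(\|p\|\)
when \(p\) is a maximizer of large degree. Zhang~\cite{Zha26} gives an
explicit bound for quartics whose critical values lie on the unit circle
\(\T\). For inverse images of lines, he also finds the asymptotically sharp
bound in terms of the diameter of the critical
points~\cite[Theorem~5.2]{Zha26}.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{|c|c|c|}
\hline
Estimate for \(\D(p)\) & Hypotheses & Reference\\
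\hline
\(\ge0\) & \(n=2\) & Eremenko--Hayman~\cite{EH99}\\
\(\ge-Cn^{7/8}\) & & Fryntov--Nazarov~\cite{FN09}\\
\(\ge c_n\|p\|\) & \(p\) normalized and near \(p_0\) & Fryntov--Nazarov~\cite{FN09}\\
\(\ge0\) & \(n\) large & Tao~\cite{Tao25}\\
\(\ge0\) & & Zhang~\cite{Zha26}\\
\(\ge2^{-5}\max|p(\zeta_i)-p(\zeta_j)|^{1/4}\) & \(n=4\), all \(p(\zeta_j)\in\T\) & Zhang~\cite{Zha26}\\
\hline
\(\asymp\min\{n,\rho(p)\}\) & & Theorem~\ref{thm:main}\\
\(\asymp\|p\|\) & \(p\) normalized, \(\partial E_1(p)\) connected & Corollary~\ref{cor:tao}\\
\(\ge(c_*-o(1))\delta(p)\) & \(\partial E_1(p)\) connected & Theorem~\ref{thm:sharp}\\
\hline
\end{tabular}
\par\smallskip
\caption{Estimates for the deficit. The sign \(\asymp\) denotes upper and
lower bounds with absolute constants.}
\label{tab:progress}
\end{table}

Our main result gives the order of the deficit for every monic polynomial,
uniformly in the degree. Set
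\[
\rho(p):=\min_{z\in\partial E_1(p)}\ \sum_{j=1}^{n-1}\log\bigl(1+|z-\zeta_j|\bigr).
\]
This quantity is zero exactly when \(p(z)=(z-z_0)^n-e^{i\theta}\).

\begin{thm}\label{thm:main}
There are absolute constants \(c,C>0\) such that every monic polynomial
\(p\) of degree \(n\ge2\) satisfies
\[
c\min\{n,\rho(p)\}
\le\ell\bigl(\partial E_1(p_0)\bigr)-\ell\bigl(\partial E_1(p)\bigr)
\le C\min\{n,\rho(p)\}.
\]
\end{thm}

\begin{cor}\label{cor:tao}
If \(p\) is normalized and \(\partial E_1(p)\) is connected, then
\(c\|p\|\le\D(p)\le C\|p\|\), with absolute constants \(c,C>0\).
\end{cor}

\begin{rem}
Without connectedness, Heuristic~\ref{heur} needs the logarithm in
\(\rho\). For \(p(z)=z^{n-1}(z-\sqrt n)-1\), Theorem~\ref{thm:main} gives
\(\D(p)\le C\log n\), whereas \(\|p\|\ge\sqrt n/2\) after normalization.
\end{rem}

In high degree we can identify the leading term. For a positive measure
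\(\mu=\sum_ia_i\delta_{z_i}\) with finite support, let
\[
\U(\mu):=\frac1\pi\int_\C
\left(\sum_i\frac{a_i}{|z-z_i|}-\left|\sum_i\frac{a_i}{z-z_i}\right|\right)dA(z).
\]
This integrated defect in the triangle inequality was used by
Tao~\cite[\S7]{Tao25} and studied further by
Zhang~\cite[\S\S4 and~7]{Zha26}. Write \(\mu_p=\sum_j\delta_{\zeta_j}\)
and \(\varepsilon_n=n^{-1/2}\log n\).

\begin{thm}\label{thm:asymptotic}
Let \(p\) be monic of degree \(n\ge2\), with connected lemniscate. Then
\begin{equation}\label{eq:U-lower}
\U(\mu_p)\le(1+C\varepsilon_n)\,\D(p).
\end{equation}
If all critical values of \(p\) lie on \(\T\), and its critical points
have diameter \(d\), then
\begin{equation}\label{eq:U-formula}
|\D(p)-\U(\mu_p)|\le C(\varepsilon_n+d)\,\D(p).
\end{equation}
Here \(C\) is an absolute constant.
\end{thm}

This leads to the optimal stability constant for the dispersion
\(\delta(p):=\min_{z\in\C}\sum_j|z-\zeta_j|\) of the critical points.

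\begin{thm}\label{thm:sharp}
For \(n\ge3\), let \(K_n\) be the largest constant such that
\(\D(p)\ge K_n\delta(p)\) for all monic \(p\) of degree \(n\) with
connected lemniscate. Then
\[
K_n=c_*+O(\varepsilon_n),\qquad
c_*:=\frac{B(3/4,1/2)^2}{2\pi}=0.913\ldots,
\]
where \(B\) denotes the beta function.
\end{thm}

Zhang's theorem enters at one place only, namely the lower bound of
Theorem~\ref{thm:main} in finitely many degrees. There we combine it with
compactness, so we obtain no numerical value of \(c\), and we do not remove
the computer assistance in those degrees. For large \(n\) the argument is
effective and uses neither Zhang's theorem nor Tao's. In particular, it
gives a short new proof of Tao's theorem.

\subsection{High-level description of the proof}
A lower bound proportional to \(\rho(p)\) leaves no room for an additive
error, however small. We therefore arrange that every error term vanishes
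at \(p_0\). No maximizer is selected and no deformation is used.

\medskip\noindent
\(\bullet\)\enspace\textbf{Step I. An error density.}
The logarithmic derivative \(V\) of \((z-a)^k\) satisfies \(V'+V^2/k=0\).
To any polynomial we attach a density that measures the failure of this
equation. For polynomials of degree \(n\) or \(n-1\), its integral is
smaller than the dispersion of the zeros by a factor \(O(\varepsilon_n)\).

\medskip\noindent
\(\bullet\)\enspace\textbf{Step II. Replacing length by area.}
Fryntov and Nazarov~\cite{FN09} used Stokes' formula to write the length
as an area integral, and then averaged an oscillating factor.
Tao~\cite[Theorem~1.3]{Tao25} turned this into a local upper bound by
\(\pi^{-1}\int|p''/p'|\,dA\). We prove a version of that bound with the
density of Step~I, but apply it only where \(F=p+1\) does not resemble a
pure power. Elsewhere we pass to the plane of values of \(F\) and compare
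the target circle with a disk \(\{|w|<R\}\). For one value of \(R\), the
resulting estimate by \(\pi^{-1}\int_{\{|F|<R\}}|p''/p'|\,dA\) is exact
at \(p_0\).

\medskip\noindent
\(\bullet\)\enspace\textbf{Step III. Extracting the gain.}
P\'olya's area inequality for \(\{|F|<R\}\) is also exact at \(p_0\).
We gain when the critical points are spread out, when they are far from
the lemniscate, and when remote critical points reduce the area.
Together these three effects give \(\rho(p)\).

\medskip\noindent
\(\bullet\)\enspace\textbf{Step IV. The sharp constant.}
For a connected lemniscate the gain is at least \(\U(\mu_p)\). We write
\(\U\) as an integral, over all lines, of an overlap of Poisson kernels.
A symmetry of this overlap gives \(\U(\mu_p)\ge c_*\delta(p)\), with
equality for two clusters of equal size.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote. Steps~I and~II
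occupy Sections~\ref{sec:density} and~\ref{sec:area}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:tao} are proved in
Section~\ref{sec:two-sided}, Theorem~\ref{thm:asymptotic} in
Section~\ref{sec:asymptotic}, and Theorem~\ref{thm:sharp} in
Section~\ref{sec:median}.

\subsection{Notation}
Throughout,
\[
m=n-1,\qquad x=1/n,\qquad \Gamma=\partial E_1(p),\qquad F=p+1,\qquad G=p'/n .
\]
The zeros of \(F\) are \(\xi_1,\ldots,\xi_n\); they lie on \(\Gamma\).
The letters \(c,C\) denote positive absolute constants that may change from
line to line, and constants implied by \(O(\cdot)\) and \(\asymp\) are
absolute. We use \(D(a,r)\) for an open disk, \(|S|\) for the area of a
set \(S\), and \(t_+\) for \(\max\{t,0\}\).

If \(z_0\in\Gamma\) and \(\lambda^n=-p(z_0)\), the substitution
\(p(z)\mapsto\lambda^{-n}p(z_0+\lambda z)\) moves \(\Gamma\) and the
critical points by a rigid motion that takes \(z_0\) to \(0\). The new
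polynomial is monic and satisfies \(F(0)=0\). We refer to this as
\emph{placing the origin at} \(z_0\).

\section{Preliminaries}\label{sec:prelim}

The first three results are needed only in bounded degree.

\begin{lem}[{\cite[Theorem~1.3]{Zha26}}]\label{lem:zhang}
Every monic \(p\) satisfies \(\D(p)\ge0\), with equality only for
\(p(z)=(z-z_0)^n-e^{i\theta}\).
\end{lem}

\begin{lem}[{\cite[Lemma~4 and its proof]{EH99}}]\label{lem:EH}
In a fixed degree, \(\ell(\partial E_1(p))\) depends continuously on \(p\),
and tends to zero as the diameter of the zero set of \(p\) tends to infinity.
\end{lem}

\begin{lem}[{\cite[\S6, last display]{FN09}}]\label{lem:FN}
For each \(n\ge2\) there is \(c_n>0\) with the following property. If
\(p(z)=p_0(z)+\sum_{k=2}^na_kz^{n-k}\) with \(a_n\in\R\), and
\(a=\max_k|a_k|^{1/k}\le c_n\), then \(\D(p)\ge c_na\).
\end{lem}

P\'olya's inequality~\cite[Theorem~5.3.5]{Ran95} says that
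\begin{equation}\label{eq:polya}
|\{|P|\le t\}|\le\pi t^{2/k}
\end{equation}
for every monic \(P\) of degree \(k\ge1\). By rearrangement,
\begin{equation}\label{eq:rearrange}
\int_S\frac{dA(z)}{|z-a|}\le2\pi r,\qquad
\int_S\frac{dA(z)}{|z-a|^{3/2}}\le4\pi\sqrt r
\qquad\text{if }|S|\le\pi r^2 .
\end{equation}
By the Riemann--Hurwitz formula, \(\Gamma\) is connected if and only if
\(|p(\zeta_j)|\le1\) for all \(j\). In that case \(\{|p|\le1\}\) is a
continuum of capacity one, so its diameter is at most
four~\cite[\S5.3]{Ran95}.

The \emph{Mahler measure} of \(f=b\prod_j(z-a_j)\) is
\(M(f)=|b|\prod_j\max\{1,|a_j|\}\).

\begin{lem}[{de Bruijn--Springer~\cite[Theorem~7]{BS47}}]\label{lem:BS}
Let \(f=\sum_kf_kz^k\) and \(g=\sum_k\binom mkg_kz^k\) have degree \(m\),
and let \(h=\sum_kf_kg_kz^k\). Then \(M(h)\le M(f)M(g)\).
\end{lem}

\begin{cor}\label{cor:roots}
Suppose that \(F(0)=0\). If \(\varphi(t)\) is \(t\), \(t^2\), or
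\(\log(1+t)\), then
\[
\sum_i\varphi(|\xi_i|/2)\le\sum_j\varphi(|\zeta_j|).
\]
\end{cor}

\begin{proof}
For \(f=G\) and \(g(z)=((1+z)^n-1)/z\) we have \(g_k=n/(k+1)\) and
\(h(z)=F(z)/z\). The polynomial \(g\) is monic, with zeros in \(|z|\le2\).
Lemma~\ref{lem:BS}, applied to \(f(uz)\), \(g(2z)\), and \(h(2uz)\), gives
\[
\sum_i\log^+\frac{|\xi_i|}{2u}\le\sum_j\log^+\frac{|\zeta_j|}u\qquad(u>0).
\]
Integrate over \((0,\infty)\) against \(du\), \(4u\,du\), or \((1+u)^{-2}du\).
\end{proof}

The integrand defining \(\U(\mu)\) is nonnegative, locally integrable, and
decays at least like \(|z|^{-3}\). The functional \(\U\) is positively
homogeneous and, by the triangle inequality, superadditive. In particular
it is increasing in \(\mu\). We quote its value on two atoms.

\begin{lem}[{\cite[Lemma~7.1 and the proof of Lemma~4.1]{Zha26}}]\label{lem:pair}
For \(\alpha,\beta>0\),
\[
\U(\alpha\delta_{z_1}+\beta\delta_{z_2})\ge
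c_*\frac{2\alpha\beta}{\alpha+\beta}\,|z_1-z_2|,
\]
with equality when \(\alpha=\beta\).
\end{lem}

\section{An error density}\label{sec:density}

Let \(P\) be monic of degree \(k\), with zeros \(a_1,\ldots,a_k\). Put
\(Y_j=1/(z-a_j)\) and
\[
V_P=\frac{P'}P=\sum_jY_j,\qquad
H_P^2=\sum_j\left|Y_j-\frac{V_P}k\right|^2,\qquad
W_P^2=|V_P|^2+H_P^2,
\]
where \(H_P\ge0\) and \(W_P>0\). Define
\[
Q_P=\frac{V_P'}{V_P}+\frac{V_P}k,\qquad
\chi_P=\frac{|V_P|^2}{W_P^2},\qquad
e_P=\frac{H_P^2}{W_P}.
\]
Multiplying its numerator and denominator by \(|z-a_j|^2\) shows that
\(\chi_P\) is smooth at \(a_j\). Thus \(\chi_P:\C\to[0,1]\) is smooth.
When all zeros coincide, \(\chi_P=1\) and \(Q_P=e_P=0\). We omit the
subscript \(P\) in the next two proofs.

\begin{lem}\label{lem:pointwise}
Outside a finite set,
\[
(1-\chi_P)|V_P|\le e_P,\qquad \chi_P|Q_P|\le e_P,\qquad |\nabla\chi_P|\le8e_P .
\]
\end{lem}

\begin{proof}
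The first inequality follows from \(|V|\le W\). Put \(h_j=Y_j-V/k\), so that
\(\sum_jh_j=0\). Then \(V'+V^2/k=-\sum_jh_j^2\). Hence \(|Q|\le H^2/|V|\),
which gives the second inequality. It also follows that \(|V'|\le W^2\).

The number \(-h_j'\) is the deviation of \(Y_j^2\) from the mean of the
\(Y_i^2\). Since the mean minimizes the sum of squared deviations,
\[
\sum_j|h_j'|^2\le\sum_j|Y_j^2-(V/k)^2|^2
=\sum_j|h_j|^2|h_j+2V/k|^2\le9H^2W^2 .
\]
Thus \(|\nabla H^2|\le6H^2W\), while \(|\nabla|V|^2|\le2W^3\). Substitute
these bounds in \(\nabla\chi=W^{-4}(H^2\nabla|V|^2-|V|^2\nabla H^2)\).
\end{proof}

\begin{lem}\label{lem:integrated}
Suppose that \(k\in\{n-1,n\}\) and \(|S|\le16\pi\). Then
\[
\int_\C e_P\,dA\le C\varepsilon_n\sum_j|a_j|,\qquad
\int_Se_P\,dA\le\frac C{\log n}\min\Bigl\{n,\sum_j\log(1+|a_j|)\Bigr\}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. Separating the zeros.}
Put
\[
b_j=\left|Y_j-\frac1z\right|=\frac{|a_j|}{|z||z-a_j|},\qquad
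b=\Bigl(\sum_jb_j^2\Bigr)^{1/2}.
\]
The minimizing property of the mean gives \(e\le H\le b\). If
\(|z|b\le\sqrt k/2\), then \(|V|\ge k/|z|-\sqrt k\,b\ge k/(2|z|)\), and so
\(e\le2|z|b^2/k\). Otherwise \(e\le b\le2|z|b^2/\sqrt k\). In both cases
\(e\le2\min\{b,|z|b^2/\sqrt k\}\). This bound is a concave function of
\(b^2\) that vanishes at zero, and is therefore subadditive in \(b^2\). Hence
\[
e\le2\sum_jg_j,\qquad g_j=\min\{b_j,|z|b_j^2/\sqrt k\}.
\]
If \(a_j=0\), then \(g_j=0\). Otherwise the substitution \(z=a_jw\) gives
\[
\int_\C g_j\,dA=|a_j|\int_\C
\min\left\{\frac1{|w-1|},\frac1{\sqrt k\,|w-1|^2}\right\}\frac{dA(w)}{|w|}
\le C\varepsilon_n|a_j|,
\]
the logarithm coming from \(k^{-1/2}<|w-1|<1/2\). This proves the first
inequality.

\emph{Step 2. Sets of bounded area.}
Since \(g_j\le|Y_j|+1/|z|\), \eqref{eq:rearrange} gives \(\int_Sg_j\,dA\le C\).
By concavity of the logarithm,
\[
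\int_Sg_j\,dA\le C\min\{1,\varepsilon_n|a_j|\}
\le C\frac{\log(1+|a_j|)}{\log(1+1/\varepsilon_n)}
\le C\frac{\log(1+|a_j|)}{\log n}.
\]
Finally, \(e\le H\le(\sum_j|Y_j|^2)^{1/2}\le(\sum_j|Y_j|^{3/2})^{2/3}\).
H\"older's inequality and \eqref{eq:rearrange} give
\(\int_Se\,dA\le Cn^{2/3}\le Cn/\log n\).
\end{proof}

\section{From length to area}\label{sec:area}

\subsection{The model radius}
The lemniscate is \(\Gamma=F^{-1}(\gamma)\), where \(\gamma=\{|w-1|=1\}\).
For \(0<t<2\), the circle \(\gamma\) has two points of modulus \(t\), and
\(|dw|=(1-t^2/4)^{-1/2}dt\) at each of them. Taking \(F=z^n\), we find
\begin{equation}\label{eq:model}
\ell\bigl(\partial E_1(p_0)\bigr)=\int_\gamma|w|^{x-1}|dw|
=2\int_0^2\frac{t^{x-1}\,dt}{\sqrt{1-t^2/4}} .
\end{equation}
Define \(r_n\), \(R\), and \(\Omega\) by
\[
2mr_n=\ell\bigl(\partial E_1(p_0)\bigr),\qquad R=r_n^n,\qquad \Omega=E_R(F).
\]
Since \(\int_0^2((1-t^2/4)^{-1/2}-1)\,dt/t=\log2\), the length
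\eqref{eq:model} lies between \(2^{1+x}n\) and \(2^{1+x}(n+\log2)\).
Also \(e<(n/m)^n\le4\). Together with \eqref{eq:polya}, this gives
\begin{equation}\label{eq:radius}
5<R\le16,\qquad 1<r_n\le4,\qquad |\Omega|\le\pi r_n^2 .
\end{equation}
All our errors will be bounded by
\[
\E:=\int_\Omega(e_F+e_G)\,dA .
\]
If \(F(0)=0\), Corollary~\ref{cor:roots} and Lemma~\ref{lem:integrated} give
\begin{equation}\label{eq:error}
\E\le C\varepsilon_n\sum_j|\zeta_j|,\qquad
\E\le\frac C{\log n}\min\Bigl\{n,\sum_j\log(1+|\zeta_j|)\Bigr\}.
\end{equation}
The purpose of this section is to prove the following estimates.
Recall that \(V_G=p''/p'\).

\begin{prop}\label{prop:area}
There is an absolute constant \(C_1\) such that, for every monic \(p\) of
degree \(n\ge2\) and every smooth \(\phi:\C\to[0,1]\),
\begin{align}
\int_\Gamma\phi\,ds&\le\frac1\pi\int_\Omega\phi|V_G|\,dA
+C_1\E+C_1\int_\Omega|\nabla\phi|\,dA,\label{eq:area-upper}\\
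\ell(\Gamma)&\ge\frac m{\pi n}\int_\Omega|V_F|\,dA-C_1\E .\label{eq:area-lower}
\end{align}
If all critical values of \(p\) lie on \(\T\), then also
\begin{equation}\label{eq:area-circle}
\ell(\Gamma)\ge\frac1\pi\int_\Omega|V_G|\,dA-C_1\E .
\end{equation}
\end{prop}

\subsection{A local estimate}
The upper bound in the next lemma is a variant of
Tao's~\cite[Theorem~1.3]{Tao25}, and its proof follows the same plan.

\begin{lem}\label{lem:local}
Let \(\phi\ge0\) be smooth, and put
\(I=\int_\Omega(\phi|p'|+\phi e_G+|\nabla\phi|)\,dA\). Then
\[
\int_\Gamma\phi\,ds-\frac1\pi\int_\Omega\phi|V_G|\,dA\le CI .
\]
If all critical values of \(p\) lie on \(\T\), the left-hand side is also
at least \(-CI\).
\end{lem}

\begin{proof}
Write \(V,Q,\chi\) for \(V_G,Q_G,\chi_G\). We regard vector fields as
complex functions, so that \(\dv X=2\Re\partial_zX\), and write \(\partial_X\)
for the derivative along \(X\). If \(f\) is holomorphic and nonzero, then
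\[
\partial_X\log|f|=\Re(Xf'/f),\qquad \partial_X\arg f=\Im(Xf'/f),
\]
and \(\dv X=-\Re(Xf'/f)\) whenever \(X\) is a constant multiple of
\(\bar f/|f|\). The fields integrated below are bounded, compactly
supported, and locally Lipschitz away from the zeros of \(p'p''\), and
their divergences are integrable. The divergence theorem applies to them,
as one sees by removing small disks around these zeros.

Fix a smooth \(\omega_0:\R\to[0,1]\) that is supported in \((1/2,2)\) and
equals one on \([3/4,3/2]\). The function \(\omega=\omega_0(|p|)\) is
supported in \(\Omega\), and \(|\nabla\omega|\le C|p'|\). On its support put
\[
Z=\frac{pV}{p'}=|Z|e^{i\alpha},\qquad X=\frac{\overline V}{|V|}.
\]
Since \(V'/V=Q-V/m\) and \(Z'/Z=p'/p+Q-nV/m\), we have there
\begin{equation}\label{eq:log-derivatives}
X\frac{V'}V=-\frac{|V|}m+O(|Q|),\qquad
X\frac{Z'}Z=-\frac nm|V|+O(|p'|+|Q|).
\end{equation}

\emph{Step 1. The divergence theorem on both sides of \(\Gamma\).}
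The field \(\nu=\overline{(p'/p)}/|p'/p|\) is the outer unit normal to
\(E_1(p)\) on \(\Gamma\), and \(\dv\nu=|p'/p|-|V|\cos\alpha\). Integrate
\(\dv(\phi\omega\nu)\) over \(\{|p|<1\}\) and over \(\{|p|>1\}\), and
subtract. This gives
\begin{equation}\label{eq:stokes}
\int_\Gamma\phi\,ds
=\frac12\int\phi\omega|V|\sgn(\log|p|)\cos\alpha\,dA+O(I).
\end{equation}

\emph{Step 2. Averaging the cosine.}
Let \(\Theta\) be a primitive of \(|\cos t|-2/\pi\); it is bounded and
\(\pi\)-periodic. By \eqref{eq:log-derivatives}, \(\dv(iX)=O(|Q|)\) and
\(\partial_{iX}\alpha=-n|V|/m+O(|p'|+|Q|)\). Lemma~\ref{lem:pointwise}
therefore gives
\[
\dv\bigl(\phi\omega\chi\Theta(\alpha)\,iX\bigr)
=-\frac nm\phi\omega|V|\left(|\cos\alpha|-\frac2\pi\right)
+O(\phi|p'|+\phi e_G+|\nabla\phi|).
\]
The left-hand side has integral zero over \(\Omega\). Hence
\begin{equation}\label{eq:average}
\frac12\int\phi\omega|V||\cos\alpha|\,dA=\frac1\pi\int\phi\omega|V|\,dA+O(I).
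\end{equation}
Together with \eqref{eq:stokes}, this proves the upper bound.

\emph{Step 3. Critical values on the circle.}
Suppose now that all critical values lie on \(\T\). If \(|p(z)|\ne1\), the
branch of \(p^{-1}\) through \(z\) is univalent on the disk with center
\(p(z)\) and radius \(\bigl||p(z)|-1\bigr|\). Bieberbach's inequality for
its second coefficient gives \(\bigl||p|-1\bigr|\,|V|\le4|p'|\). Thus
\((1-\omega)|V|\le C|p'|\), and \(\omega\) may be replaced by the indicator
of \(\Omega\) on the right of \eqref{eq:average}. Moreover, the functions
\[
y=\frac nm|Z|\log|p|,\qquad g=y-\cos\alpha
\]
are bounded by \(C\) on the support of \(\omega\). We have
\(|\cos\alpha|-\sgn(y)\cos\alpha\le2|g|\). By \eqref{eq:stokes} and
\eqref{eq:average}, it remains to prove that \(\int\phi\omega|V||g|\,dA\le CI\).

Since \(\partial_X\log|p|=\Re(XV/Z)=|V|\cos\alpha/|Z|\), the relations
\eqref{eq:log-derivatives} give
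\[
\partial_Xg=-\frac nm|V|g+O(|p'|+|Q|),\qquad \dv X=\frac{|V|}m+O(|Q|).
\]
By Lemma~\ref{lem:pointwise}, almost everywhere
\[
\dv(\phi\omega\chi|g|X)=-\phi\omega|V||g|+O(\phi|p'|+\phi e_G+|\nabla\phi|).
\]
Integration over \(\Omega\) finishes the proof.
\end{proof}

\subsection{Comparing the target circle with a disk}
The term \(\phi|p'|\) in Lemma~\ref{lem:local} does not vanish for \(p_0\).
The next lemma, in which the choice of \(R\) is essential, allows us to
avoid it.

\begin{lem}\label{lem:trace}
Let \(\Psi\) be real and continuous on \(\{0<|w|\le R\}\), and of class
\(C^1\) outside a finite set. If
\(I=\int_{|w|<R}|\nabla\Psi||w|^{x-1}dA\) is finite, then
\[
\left|\int_\gamma\Psi|w|^{x-1}|dw|
-\frac{1-x}\pi\int_{|w|<R}\Psi|w|^{x-2}\,dA\right|\le CI .
\]
\end{lem}

\begin{proof}
Let \(\Psi_0(t)\) be the mean of \(\Psi\) on \(|w|=t\). For \(\Psi=1\) both
terms equal \(2mr_n\), by \eqref{eq:model}. We may therefore subtract a
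constant and assume \(\Psi_0(1)=0\). On the annulus \(A=\{1<|w|<R\}\), the
Poincar\'e and trace inequalities in \(W^{1,1}\) give
\[
\int_A|\Psi|\,dA+\int_{\gamma\cap A}|\Psi|\,|dw|\le C\int_A|\nabla\Psi|\,dA\le CI .
\]
The constants are absolute because \(5<R\le16\).

It remains to treat \(|w|<1\). Put \(J(t)=\int_{|w|=t}|\nabla\Psi||dw|\), so
that \(\int_0^1J(t)t^{x-1}dt\le I\). For almost every \(t\) we have
\(|\Psi-\Psi_0(t)|\le J(t)\) on \(|w|=t\). Replacing \(\Psi\) by
\(\Psi_0(|w|)\) on \(\gamma\cap D(0,1)\) thus costs at most \(CI\). After this
replacement, the contribution of the unit disk to the difference is
\[
2\int_0^1\Psi_0(t)\left[(1-t^2/4)^{-1/2}-1+x\right]t^{x-1}\,dt .
\]
The bracket lies between \(0\) and \(t^2+x\), and
\(|\Psi_0(t)|\le\int_t^1J(u)\,du/u\). Since
\(\int_0^u(t^2+x)t^{x-1}dt\le2u^x\), Fubini's theorem bounds the modulus of
this contribution by \(4I\). The same bounds show that all the integrals
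converge absolutely.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:area}}
We split \(\phi\) into \(\psi=\phi\chi_F\) and \(\phi(1-\chi_F)\).

\emph{Step 1. The first part.}
For \(w\ne0\) put
\[
\Psi(w)=\sum_{F(z)=w}\frac{\psi(z)}{|F(z)|^x|V_F(z)|},
\]
where preimages are counted with multiplicity. This function is continuous,
because \(\chi_F/|V_F|=|V_F|/W_F^2\), and it is smooth away from the critical
values of \(F\). At a regular value,
\(\Psi(w)|w|^{x-1}=\sum_{F(z)=w}\psi(z)/|F'(z)|\). Changing variables gives
\[
\int_\gamma\Psi|w|^{x-1}|dw|=\int_\Gamma\psi\,ds,\qquad
\int_{|w|<R}\Psi|w|^{x-2}\,dA=\int_\Omega\psi|V_F|\,dA .
\]
The gradient of \(\log(|F|^x|V_F|)\) has modulus \(|xV_F+V_F'/V_F|=|Q_F|\).
Hence
\[
|\nabla\Psi(w)||w|^{x-1}\le\sum_{F(z)=w}\frac{|\nabla\psi|+\psi|Q_F|}{|F'|^2}(z)
\le\sum_{F(z)=w}\frac{|\nabla\phi|+9e_F}{|F'|^2}(z),
\]
by Lemma~\ref{lem:pointwise}. Lemma~\ref{lem:trace} now gives
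\begin{equation}\label{eq:first-part}
\int_\Gamma\phi\chi_F\,ds=\frac{1-x}\pi\int_\Omega\phi\chi_F|V_F|\,dA
+O\left(\E+\int_\Omega|\nabla\phi|\,dA\right).
\end{equation}
Taking \(\phi=1\) and using \((1-\chi_F)|V_F|\le e_F\), we obtain
\eqref{eq:area-lower}. Next,
\[
V_G=\frac{F''}{F'}=V_F+\frac{V_F'}{V_F}=(1-x)V_F+Q_F .
\]
Since \(\chi_F|Q_F|\le e_F\), formula \eqref{eq:first-part} remains valid with
\(|V_G|\) in place of \((1-x)|V_F|\).

\emph{Step 2. The second part.}
Apply Lemma~\ref{lem:local} to \(\phi(1-\chi_F)\). On \(\Omega\) we have
\[
(1-\chi_F)|p'|=|F|(1-\chi_F)|V_F|\le16e_F,\qquad
|\nabla(\phi(1-\chi_F))|\le|\nabla\phi|+8e_F .
\]
The error in that lemma is therefore \(O(\E+\int_\Omega|\nabla\phi|\,dA)\).
Adding the result of Step~1 proves \eqref{eq:area-upper}. If the critical
values lie on \(\T\), it also proves \eqref{eq:area-circle}.\qed

\section{The two-sided estimate}\label{sec:two-sided}

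In the next two subsections we place the origin at a point where the minimum
defining \(\rho=\rho(p)\) is attained. By \eqref{eq:error},
\begin{equation}\label{eq:error-rho}
\E\le\frac C{\log n}\min\{n,\rho\}.
\end{equation}

\subsection{The upper bound}
We always have \(\D(p)\le2mr_n\le8n\). We may thus assume \(\rho\le n/8\),
and must show that \(\D(p)\le C\rho\). By Corollary~\ref{cor:roots},
\(\lambda:=\sum_i\log(1+|\xi_i|)\le2\rho\). Put
\(r=r_ne^{-2\lambda/n}\in[1/2,4]\). For \(|z|<r\),
\[
|F(z)|<r^n\prod_i(1+2|\xi_i|)\le r^ne^{2\lambda}=R,
\]
so \(D(0,r)\subset\Omega\). The argument principle gives
\(\int_{|z|=t}|V_F||dz|\ge2\pi\#\{i:|\xi_i|<t\}\) for almost every \(t\). Hence
\[
\frac1{2\pi}\int_\Omega|V_F|\,dA\ge\sum_i(r-|\xi_i|)_+
\ge nr-\sum_i\min\{4,|\xi_i|\}\ge nr_n-C\lambda .
\]
Now \eqref{eq:area-lower} and \eqref{eq:error-rho} give
\(\ell(\Gamma)\ge2mr_n-C\rho\), as required.

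\subsection{The lower bound in high degree}
We begin with an estimate for two poles, in the spirit
of~\cite[\S7]{Tao25}.

\begin{lem}\label{lem:two-poles}
If \(r\ge1\) and \(|S|\le\pi r^2\), then
\[
\int_S\left|\frac1{z-a}+\frac1{z-b}\right|dA(z)\le4\pi r-c\min\{1,|a-b|\}.
\]
\end{lem}

\begin{proof}
Denote the two fractions by \(Y_a,Y_b\), and put \(d=|a-b|\). The function
\[
g=(|Y_a|-1/r)_++(|Y_b|-1/r)_+-(|Y_a+Y_b|-2/r)_+
\]
is nonnegative, and each of its first two terms has integral \(\pi r\).
The integral in the lemma is therefore at most
\(2|S|/r+2\pi r-\int g\,dA\le4\pi r-\int g\,dA\).

If \(0<d\le r\), consider the disk of radius \(d/100\) about \((a+b)/2\).
There \(|Y_a|,|Y_b|\ge1.9/d\) and \(|Y_a+Y_b|\le0.1/d\), so \(g\ge1/d\).
If \(d>r\), consider the disk of radius \(r/100\) about \(a+4r(a-b)/(5d)\).
There \(1.2/r\le|Y_a|\le1.3/r\) and \(|Y_b|\le0.6/r\), so \(g\ge0.2/r\).
In both cases \(\int g\,dA\ge c\min\{r,d\}\).
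\end{proof}

\begin{prop}\label{prop:high}
There are absolute constants \(n_0\) and \(c>0\) such that
\(\D(p)\ge c\min\{n,\rho(p)\}\) whenever \(n\ge n_0\).
\end{prop}

\begin{proof}
Put \(T=\D(p)+C_1\E\) and \(Y_j=1/(z-\zeta_j)\). By \eqref{eq:area-upper}
with \(\phi=1\),
\begin{equation}\label{eq:T}
\frac1\pi\int_\Omega\Bigl|\sum_jY_j\Bigr|\,dA\ge2mr_n-T .
\end{equation}
By \eqref{eq:rearrange}, the left-hand side is at most
\(2m(|\Omega|/\pi)^{1/2}\). In view of \eqref{eq:radius}, this shows that
\(T\ge0\) and
\begin{equation}\label{eq:large-area}
|\Omega|/\pi\ge1-T/m .
\end{equation}
We shall prove that \(\min\{n,\rho\}\le CT\). For large \(n\), the term
\(C_1\E\) can then be absorbed by \eqref{eq:error-rho}, and the proposition
follows. We may assume that \(T\le c_0m\), where \(c_0>0\) is a sufficiently
small absolute constant.

\emph{Step 1. The critical points cluster.}
Write \(\sum_jY_j=(2m)^{-1}\sum_{i,j}(Y_i+Y_j)\). Lemma~\ref{lem:two-poles}
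and \eqref{eq:T} give
\(m^{-1}\sum_{i,j}\min\{1,|\zeta_i-\zeta_j|\}\le CT\). Thus there is a
critical point \(z_1\) for which the distances \(t_j=|\zeta_j-z_1|\) satisfy
\[
\sigma:=\sum_j\min\{1,t_j\}\le CT .
\]

\emph{Step 2. The cluster is close to the lemniscate.}
Put \(d=\min\{1,\dist(z_1,\Gamma)\}\). We claim that \(md\le CT\). This is
clear if \(md\le8\sigma\). Otherwise more than \(m/2\) indices satisfy
\(t_j<d/4\). Choose a smooth \(\phi:\C\to[0,1]\) that vanishes on
\(D(z_1,d/2)\), equals one outside \(D(z_1,d)\), and has
\(\int|\nabla\phi|\,dA\le Cd\). If \(t_j<d/4\), then \(\phi\) vanishes on
\(D(\zeta_j,d/4)\), where \(|Y_j|-1/r_n\ge|Y_j|/2\). For these indices,
\[
\int_\Omega\phi|Y_j|\,dA\le\frac{|\Omega|}{r_n}+\int\phi\,(|Y_j|-1/r_n)_+\,dA
\le2\pi r_n-\frac{\pi d}4 .
\]
For the other indices we use \eqref{eq:rearrange}. Since \(\phi=1\) on
\(\Gamma\), \eqref{eq:area-upper} gives \(md/8\le T+Cd\). For large \(n\) this
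proves the claim. As \(c_0\) is small, it follows that \(d<1\). Using the point
of \(\Gamma\) nearest to \(z_1\) in the definition of \(\rho\), we obtain
\begin{equation}\label{eq:rho-split}
\rho\le md+\sum_j\log(1+t_j)\le md+3\sigma+\log\Pi\le CT+\log\Pi,
\qquad \Pi:=\prod_{t_j\ge8}\frac{t_j}2 .
\end{equation}

\emph{Step 3. Remote critical points reduce the area.}
It remains to show that \(\log\Pi\le CT\). We may assume \(\Pi>1\). The number
\(k\) of indices with \(t_j\ge1\) then satisfies \(1\le k\le\sigma\le m/2\).
We cover \(\Omega\) by three sets.

Since \(\int_\Omega|F'|^2dA=\pi nR^2\), the set \(\Omega\cap\{|G|>1\}\) has
area at most \(\pi R^2/n\). On the set \(\{|G|\le1,\ |z-z_1|\le4\}\) we have
\(\prod_{t_j<8}|z-\zeta_j|\le1/\Pi\). By \eqref{eq:polya}, its area is at most
\(\pi\Pi^{-2/m}\). On the set \(\{|G|\le1,\ |z-z_1|>4\}\) we have
\(\prod_{t_j\ge1}|z-\zeta_j|\le3^{-m/2}\), so its area is at most
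\(\pi3^{-m/k}\le\pi k/m\). Since \(1\le k\le CT\), these bounds add up to
\[
|\Omega|/\pi\le\Pi^{-2/m}+CT/m .
\]
By \eqref{eq:large-area}, \(\Pi^{-2/m}\ge1-CT/m\ge1/2\). Taking logarithms
gives \(\log\Pi\le CT\), and \eqref{eq:rho-split} gives \(\rho\le CT\).
\end{proof}

\subsection{Bounded degree}
To finish the proof of Theorem~\ref{thm:main}, it suffices to prove the lower
bound for each fixed \(n<n_0\), with a constant depending on \(n\). Suppose
that it fails. By Lemma~\ref{lem:zhang}, there are normalized polynomials
\(p_k\) of degree \(n\) with \(\rho(p_k)>0\) and
\(\D(p_k)/\min\{n,\rho(p_k)\}\to0\). In particular, \(\D(p_k)\to0\). The zeros
of \(p_k\) have sum zero, so they stay bounded by Lemma~\ref{lem:EH}. Every
limit of a subsequence is normalized and has deficit zero. By
Lemma~\ref{lem:zhang}, \(p_k\to p_0\).

For large \(k\), Lemma~\ref{lem:FN} now gives \(\D(p_k)\ge c_na\), with
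\(a=a(p_k)\) as in that lemma. The zeros of \(p_k+1\) lie on the lemniscate
and in the disk \(|z|\le2a\). By the Gauss--Lucas theorem this disk also
contains the critical points. Hence \(\rho(p_k)\le4na\le4n\D(p_k)/c_n\), a
contradiction. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:tao}}
Put \(s=s(p)=\min_{z\in\Gamma}\sum_j|z-\zeta_j|\). If \(\Gamma\) is connected,
then \(|z-\zeta_j|\le4\) for all \(z\in\Gamma\). Thus \(s/3\le\rho(p)\le s\le4n\),
and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:D-s}
\D(p)\asymp s(p).
\end{equation}
It remains to show that \(s\le\|p\|\le6s\) for normalized \(p\). Some zero of
\(F\) has modulus at most \(|1+p(0)|^{1/n}\), and this gives \(s\le\|p\|\).

Conversely, let \(z_0\in\Gamma\) attain the minimum. Since \(\sum_j\zeta_j=0\),
we have \(|z_0|\le s/m\), and so \(\sum_j|\zeta_j|\le2s\). The
arithmetic--geometric mean inequality gives \(|p'(z)|\le n(|z-z_0|+s/m)^m\).
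Integrating from \(z_0\) to \(0\) and using \(p(0)\le0\), we get
\[
|1+p(0)|=\dist(p(0),\T)\le|p(0)-p(z_0)|\le(2s/m)^n .
\]
Hence \(n|1+p(0)|^{1/n}\le4s\).\qed

\section{The leading term of the deficit}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Place the origin at a point of \(\Gamma\) where the minimum \(s=s(p)\) is
attained, and write \(Y_j=1/(z-\zeta_j)\). By \eqref{eq:error} and
\eqref{eq:D-s},
\begin{equation}\label{eq:error-D}
\E\le C\varepsilon_ns\le C\varepsilon_n\D(p).
\end{equation}

\emph{Step 1. Connected lemniscates.}
The critical values of \(F\) have modulus at most \(2\). There is therefore a
conformal map \(f(u)=u+O_p(1)\) from \(\{|u|>2^x\}\) onto \(\{|F|>2\}\) with
\(F(f(u))=u^n\). The function \(uV_G(f(u))f'(u)^2\) is holomorphic there and
tends to \(m\) at infinity. Its modulus thus has mean at least \(m\) on every
circle \(|u|=t\) with \(t\ge r_n\). With \(\Omega_t=E_{t^n}(F)\), a change of
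variables gives the first of the inequalities
\[
\frac1\pi\int_{\Omega_t\setminus\Omega}|V_G|\,dA\ge2m(t-r_n),\qquad
\frac1\pi\int_{\Omega_t}\sum_j|Y_j|\,dA\le2mt .
\]
The second follows from \eqref{eq:polya} and \eqref{eq:rearrange}. Combining
them, we find
\[
\frac1\pi\int_\Omega|V_G|\,dA\le2mr_n
-\frac1\pi\int_{\Omega_t}\Bigl(\sum_j|Y_j|-|V_G|\Bigr)dA .
\]
Let \(t\to\infty\). By \eqref{eq:area-upper}, \(\U(\mu_p)\le\D(p)+C_1\E\), and
\eqref{eq:error-D} gives \eqref{eq:U-lower}.

\emph{Step 2. Critical values on the circle.}
We need an upper bound for \(\D(p)-\U(\mu_p)\). Since \(\U\ge0\), we may assume
\(d\le1/10\). The critical points now lie on \(\Gamma\), so \(s\le md\). One of
them is thus within \(d\) of the origin, and \(|\zeta_j|\le2d\) for all \(j\).
Put \(q=n^{-1}\sum_i|\xi_i|^2\). By Corollary~\ref{cor:roots},
\(nq\le4\sum_j|\zeta_j|^2\le8ds\); in particular \(q\le8d^2\).

Let \(z_*\) be the common centroid of the \(\xi_i\) and of the \(\zeta_j\). The
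arithmetic--geometric mean inequality gives \(|F(z)|^{2/n}\le|z-z_*|^2+q\).
Hence \(\Omega\) contains \(D(z_*,(r_n^2-q)^{1/2})\). Every chord of this disk
through \(\zeta_j\) has length at least
\(2(r_n^2-q-|\zeta_j-z_*|^2)^{1/2}\). In polar coordinates about \(\zeta_j\) we
therefore get
\[
\frac1\pi\int_\Omega|Y_j|\,dA\ge2\bigl(r_n-q-|\zeta_j-z_*|^2\bigr).
\]
Sum over \(j\) and use \(\sum_j|\zeta_j-z_*|^2\le\sum_j|\zeta_j|^2\le2ds\). Then
\[
\frac1\pi\int_\Omega|V_G|\,dA\ge\frac1\pi\int_\Omega\sum_j|Y_j|\,dA-\U(\mu_p)
\ge2mr_n-20ds-\U(\mu_p).
\]
By \eqref{eq:area-circle}, \(\D(p)\le\U(\mu_p)+20ds+C_1\E\). Now
\eqref{eq:U-formula} follows from \eqref{eq:D-s}, \eqref{eq:error-D}, and
\eqref{eq:U-lower}.
\end{proof}

\section{The first moment about a median}\label{sec:median}

\begin{prop}\label{prop:median}
Every positive measure \(\mu\) with finite support satisfies
\[
\U(\mu)\ge c_*\min_{z\in\C}\int|z-\zeta|\,d\mu(\zeta).
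\]
\end{prop}

By Lemma~\ref{lem:pair}, equality holds for two atoms of equal mass. For the
moment about the barycenter, Zhang~\cite[Lemma~7.2]{Zha26} obtained the
constant \(\frac{\sqrt3}2c_*\) by reducing to three atoms and splitting them
into pairs. We use the same reduction. For three equal atoms at the vertices
of an equilateral triangle, however, that splitting loses the factor
\(\sqrt3/2\). We avoid the loss by splitting the masses separately on each line.

\subsection{Three atoms}
For pairs of nonnegative numbers, write
\((\alpha',\beta')\succeq(\alpha,\beta)\) if
\(\min\{\alpha',\beta'\}\ge\min\{\alpha,\beta\}\) and
\(\alpha'+\beta'\ge\alpha+\beta\).

\begin{lem}\label{lem:three}
Let \(\mu=\sum_{i=1}^3a_i\delta_{z_i}\), with distinct points \(z_i\). For
\(i\ne j\) let \(b_{ij}\ge0\), where \(\sum_{j\ne i}b_{ij}=a_i\) for each \(i\).
Suppose that for each \(i<j\) a nonzero pair \((\alpha_{ij},\beta_{ij})\)
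satisfies
\[
(b_{ij},a_j)\succeq(\alpha_{ij},\beta_{ij}),\qquad
(a_i,b_{ji})\succeq(\alpha_{ij},\beta_{ij}).
\]
Then \(\U(\mu)\ge c_*\sum_{i<j}w_{ij}|z_i-z_j|\), where
\(w_{ij}=2\alpha_{ij}\beta_{ij}/(\alpha_{ij}+\beta_{ij})\).
\end{lem}

\begin{proof}
\emph{Step 1. An integral over lines.}
Let \(L=e^{i\theta}(\R+ih)\) miss the atoms. Let \(P_j\) be the density on \(L\)
of harmonic measure at \(z_j\) in the half-plane containing \(z_j\). On \(L\) we
have \(\Im(e^{i\theta}/(z-z_j))=\pm\pi P_j\), where the sign is determined by the
side on which \(z_j\) lies. Insert
\(|v|=\frac12\int_0^\pi|\Im(e^{i\theta}v)|\,d\theta\) in the definition of \(\U\),
and use \(A+B-|A-B|=2\min\{A,B\}\). For any number of atoms, Tonelli's theorem
gives
\begin{equation}\label{eq:lines}
\U(\mu)=\int_0^\pi\int_\R\int_L
\min\Bigl\{\sum\nolimits^+a_jP_j,\ \sum\nolimits^-a_jP_j\Bigr\}\,ds\,dh\,d\theta,
\end{equation}
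where the two sums run over the atoms on the two sides of \(L\).

\emph{Step 2. The overlap of two kernels.}
If \(L\) separates \(z_i\) from \(z_j\), put
\(N_{ij}(\alpha,\beta)=\int_L\min\{\alpha P_i,\beta P_j\}\,ds\). This function is
concave, and nondecreasing in each variable. It is also symmetric in
\(\alpha,\beta\). Indeed, reflecting \(z_j\) in \(L\) does not change \(P_j\), and
some conformal automorphism of the half-plane interchanges \(z_i\) with the
reflected point. This automorphism interchanges the two harmonic measures.

If \((\alpha',\beta')\succeq(\alpha,\beta)\), then \((\alpha',\beta')\) dominates,
in both coordinates, a point of the segment from \((\alpha,\beta)\) to
\((\beta,\alpha)\). Hence \(N_{ij}(\alpha',\beta')\ge N_{ij}(\alpha,\beta)\).

\emph{Step 3. Splitting the masses.}
If \(L\) separates \(z_i\) from the other two points, the inner integral in
\eqref{eq:lines} is at least \(\sum_{j\ne i}N_{ij}(b_{ij},a_j)\). By Step~2, on
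every line the inner integral is thus at least the sum of
\(N_{ij}(\alpha_{ij},\beta_{ij})\) over the pairs \(i<j\) that the line
separates. Applying \eqref{eq:lines} to each pair gives
\(\U(\mu)\ge\sum_{i<j}\U(\alpha_{ij}\delta_{z_i}+\beta_{ij}\delta_{z_j})\).
Now use Lemma~\ref{lem:pair}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:median}}
\emph{Step 1. Reduction to three atoms.}
Write \(\mu=\sum_ia_i\delta_{z_i}\), and translate so that the minimum is
attained at \(0\). The directional derivatives at \(0\) show that
\(v=\sum_{z_i\ne0}a_iz_i/|z_i|\) satisfies \(|v|\le\mu(\{0\})\). Lower the mass
at \(0\) to \(|v|\). This does not increase \(\U\) and does not change the moment
about \(0\). If \(v\ne0\), assign to this atom the direction \(-v/|v|\). We then
have
\[
z_i=t_iu_i,\qquad t_i\ge0,\qquad|u_i|=1,\qquad\sum_ia_iu_i=0,
\]
and we must prove that \(\U(\mu)\ge c_*\sum_ia_it_i\).

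A nonnegative solution of two real homogeneous linear equations is a sum of
nonnegative solutions with at most three nonzero entries each. By
superadditivity we may assume that there are at most three atoms. For two
atoms we have \(a_1=a_2\) and \(u_1=-u_2\), and Lemma~\ref{lem:pair} applies.

\emph{Step 2. An upper bound for the moment.}
For three atoms, normalize \(a_1\ge a_2\ge a_3=1\), and put
\[
\sigma=\frac{|u_2-u_3|}2,\qquad \tau=\frac{a_2+1-a_1}2\in[0,1/2].
\]
The relation \(a_1^2=|a_2u_2+u_3|^2=(a_2+1)^2-4a_2\sigma^2\) becomes
\begin{equation}\label{eq:sigma-tau}
a_2(\sigma^2-\tau)=\tau(1-\tau),\qquad\text{whence}\qquad
\tau\le\sigma^2\le\tau(2-\tau)\le\tfrac34 .
\end{equation}
With \(f=(u_2-u_3)/3\) we have
\[
\sum_ia_it_i=\Re\Bigl[\overline{(a_2u_2-f)}(z_2-z_1)
+\overline{(u_3+f)}(z_3-z_1)+\bar f(z_2-z_3)\Bigr].
\]
Therefore
\begin{equation}\label{eq:moment}
\sum_ia_it_i\le g_2|z_1-z_2|+g_3|z_1-z_3|+\tfrac23\sigma|z_2-z_3|,
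\qquad g_j^2=a_j^2-\tfrac43a_j\sigma^2+\tfrac49\sigma^2 .
\end{equation}
It suffices to find data for Lemma~\ref{lem:three} with \(w_{12}\ge g_2\),
\(w_{13}\ge g_3\), and \(w_{23}=2\sigma/3\).

\emph{Step 3. The choice of the masses.}
Put
\[
\eta=\frac\sigma{3-\sigma},\qquad \kappa_2=\tau-\frac{\sigma^2}3,\qquad
\kappa_3=\frac{\sigma^2}3 .
\]
By \eqref{eq:sigma-tau}, \(\sigma^2/6\le\kappa_2\le2\tau/3\) and
\(\tau^2\le\sigma^2/2\). Hence, for \(j=2,3\),
\begin{equation}\label{eq:kappa}
\frac{\sigma^2}6\le\kappa_j\le\frac13,\qquad \kappa_j^2\le\frac29\sigma^2,\qquad
\eta\le\frac\sigma3+\frac{\sigma^2}6\le\frac16+\frac{\sigma^2}3\le\frac12 .
\end{equation}
Take \(b_{23}=b_{32}=\eta\), \(b_{j1}=a_j-\eta\), and \(b_{1j}=a_j-2\kappa_j\). These
numbers are nonnegative, and \(b_{12}+b_{13}=a_1\). The pair
\((\alpha_{23},\beta_{23})=(\eta,1)\) is admissible and gives \(w_{23}=2\sigma/3\).

For \(j=2,3\), put \(M_j=a_j-\kappa_j\) and \(h_j=\max\{\kappa_j,\eta-\kappa_j\}\),
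and take
\[
(\alpha_{1j},\beta_{1j})=(M_j-h_j,\ M_j+h_j).
\]
Then \(\alpha_{1j}=\min\{b_{1j},b_{j1}\}\) and
\(\alpha_{1j}+\beta_{1j}=b_{1j}+a_j\). The only remaining condition in
Lemma~\ref{lem:three} is \(a_1+b_{j1}\ge2M_j\), that is,
\(a_1-a_j+2\kappa_j\ge\eta\). We have \(a_1-a_j\ge1-2\tau\), and
\[
1-2\tau+2\kappa_2=1-\tfrac23\sigma^2\ge\tfrac12,\qquad
1-2\tau+2\kappa_3\ge\tfrac16+\tfrac13\sigma^2 .
\]
The last inequality uses \(2\tau=\frac53\tau+\frac13\tau\le\frac56+\frac13\sigma^2\).
By \eqref{eq:kappa}, the condition holds for both indices.

\emph{Step 4. The comparison.}
By \eqref{eq:kappa}, either \(h_j=\kappa_j\) or \(0\le h_j\le\sigma/3\), and in both
cases \(2h_j^2-\kappa_j^2\le\frac29\sigma^2\). Since \(w_{1j}=M_j-h_j^2/M_j\), we have
\(w_{1j}^2\ge M_j^2-2h_j^2\). Consequently,
\[
w_{1j}^2-g_j^2\ge2a_j\left(\tfrac23\sigma^2-\kappa_j\right)-\tfrac23\sigma^2 .
\]
For \(j=3\) the right-hand side is zero. For \(j=2\), by \eqref{eq:sigma-tau}, it
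equals
\[
2\tau(1-\tau)-\tfrac23\sigma^2\ge2\tau(1-\tau)-\tfrac23\tau(2-\tau)
=\tfrac23\tau(1-2\tau)\ge0 .
\]
Lemma~\ref{lem:three} and \eqref{eq:moment} complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Proposition~\ref{prop:median} and \eqref{eq:U-lower} give
\(K_n\ge c_*/(1+C\varepsilon_n)\). For the opposite bound, put
\(k=\lfloor m/2\rfloor\ge1\), take a small \(d>0\), and let
\[
p'(z)=nz^k(z-d)^{m-k}.
\]
The distance between the two critical values is less than \(2\), so the constant
of integration can be chosen to put both of them on \(\T\). The lemniscate is then
connected, and \(\delta(p)=kd\). In particular, \(K_n\) is finite. Since
\(\mu_p\le(k+1)(\delta_0+\delta_d)\), Lemma~\ref{lem:pair} gives
\(\U(\mu_p)\le c_*(k+1)d\). By \eqref{eq:U-formula},
\[
\bigl(1-C(\varepsilon_n+d)\bigr)\D(p)\le c_*(1+1/k)\,\delta(p).
\]
For large \(n\), letting \(d\to0\) gives \(K_n\le c_*+C\varepsilon_n\). The finitely
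many remaining degrees are covered by enlarging \(C\).\qed

\end{document}
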